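\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\G{{\mathbb G}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{open question}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Existence of Deninger spaces]{Existence of laminated spaces with scaling flow for curves over finite fields and for number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deninger's programme asks for a three dimensional foliated space with a flow whose closed orbits are the primes of a global field. Its leafwise cohomology should carry the zeroes and poles of the zeta function, together with a Hodge star commuting with the flow. The known examples come from elliptic curves over finite fields. We construct such a space for every smooth projective curve over $\F_q$, and we prove that a number field admits one if and only if its zeta function satisfies the Riemann hypothesis. Our spaces are $\sigma$-compact and of finite volume, and the cohomology is the full reduced leafwise $L^2$-cohomology.

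Both results follow from a realization theorem for an arbitrary countable family of points on the critical line. We join laminations made of pinwheel tilings by infinitely many necks, in such a way that the necks create no cohomology. The zeroes are an input of the construction, which therefore does not prove the Riemann hypothesis.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Deninger (\cite{De98}, \cite{De01}, \cite{De08}) has proposed to explain the analytic properties of the zeta function of a global field $K$ by means of the following three objects.

\smallskip
1) A three dimensional laminated space $S_K$, foliated by Riemann surfaces and endowed with a leafwise metric and a transverse measure.

2) A flow $\phi^t$ permuting the leaves, with one closed orbit of length $\log Nw$ for each finite place $w$ and one fixed point for each archimedean place.

3) Reduced leafwise cohomology groups $H^0,H^1,H^2$ on which the generator of the flow has the poles and the zeroes of the zeta function as eigenvalues. On $H^1$ the flow should commute with the Hodge star.

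\smallskip
The explicit formula would then be a Lefschetz trace formula, and the Riemann hypothesis would follow by an argument of Serre (\cite{Se}, \cite{DS}). Leichtnam \cite{Le06} described the expected shape of $S_K$. Away from the archimedean places it should be
$$
\frac{\mathcal L\times\R^{+*}}{\Gamma},
$$
where $\mathcal L$ is a lamination by Riemann surfaces, $\Gamma=\Q^{+*}$ for a number field and $\Gamma=q^\Z$ for a curve over $\F_q$. Following a suggestion of Deninger, he asked for the relation $(\phi^t)^*[\lambda_g]=e^t[\lambda_g]$ between area forms in cohomology only.

The existence of $S_K$ is the basic problem of this approach. Deninger \cite{De02} solved it for elliptic curves over $\F_q$ by lifting the Frobenius to characteristic zero, which cannot be done in genus $\geq2$. In \cite{Le06} a trace formula is proved for laminations with a $2g$-dimensional space of harmonic $1$-forms, but no example with $g\ge2$ is given. In \cite{Le13} a list of assumptions is drawn up for number fields, and it is stressed that one does not know whether they can be satisfied. Trace and determinant formulas are available on compact manifolds (\cite{AK}, \cite{AKL}, \cite{AKM}), where the flow cannot have the arithmetic scaling. Deninger's systems \cite{De18} are canonical, but they are infinite dimensional, have a whole packet of closed orbits for each prime, and have no fixed point. Connes's spectral realization \cite{Co} takes place on a noncommutative space.

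Our main result is Theorem \ref{Thm:main}. With the precise meaning given to 1), 2), 3) in Definition \ref{def:Den}, it states that \emph{$S_K$ exists for every curve over a finite field, and that it exists for a number field $K$ if and only if $\zeta_K$ satisfies the Riemann hypothesis.} It is deduced from Theorem \ref{Thm:real}, which is unconditional and realizes any countable family of points of the critical line, together with their conjugates, as the eigenvalues on $H^1$.

Let us say at once what is not obtained. Our spaces are not compact, the flow is not conformal along the leaves, and the Cantor transversals have no $p$-adic affine structure. So they do not belong to the narrower class of \cite[Open Question 2]{Le06}. We use $L^2$-cohomology, as is done for elliptic curves in \cite[\S2.4]{Le06}. We make no claim about Connes's Euler characteristic, nor about Galois actions, for which there is an obstruction \cite{De22}. Above all, the zeroes enter the construction, so that for curves we use Weil's theorem and do not reprove it.

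\medskip
We now explain the proof. One pair of conjugate zeroes can be carried by the forms $dz,d\bar z$ of a lamination by planes. To carry many pairs we take one such lamination for each pair. We must then join their leaves by necks, since $H^0$ has to be small. This raises two difficulties.

First, the set of necks is invariant under a flow which scales the transverse measure. So there are necks at all scales, and yet they must be locally finite in each leaf. We use a variant of the pinwheel tilings of Conway--Radin \cite{Ra} and Sadun \cite{Sa}, and replace each tile by a flat cylinder. The small tiles then accumulate only on a set of capacity zero, which is removed. Similar surfaces occur as basins of infinity of polynomials \cite{DP}.

Second, each neck creates a cycle in its leaf, and one expects these cycles to produce a very large $H^1$. Our main new ingredient is Proposition \ref{Prop:periods}: for a suitable choice of the necks, \emph{every} closed $L^2$-form has zero period around almost every neck. The choice relies on rotations of Liouville type, in the spirit of Anosov--Katok \cite{AnK}; the phenomenon is related to the joint coboundaries studied in \cite{AR}. A torus of symmetries then determines the Hodge star, and the zeroes serve only to select a one parameter subgroup of this torus.

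Section \ref{Section:zeta} contains the statements. The lamination is built in Section \ref{Section:X} and its cohomology is computed in Section \ref{Section:analytic}. The closed orbits, the fixed points and the metric are put in place in Section \ref{Section:proof}.

\section{The zeta function of a $\sigma$-compact foliated space with scaling flow}\label{Section:zeta}

\begin{definition}\label{def:sys}
A \emph{scaling system} $(S,\mathcal F,g,\Lambda,\phi^t)$ consists of the following data.

1] A second countable locally compact Hausdorff foliated space $(S,\mathcal F)$ (see \cite{MS}) whose leaves are Riemann surfaces, and a leafwise K\"ahler metric $g$ with area form $\lambda_g$.

2] A locally finite invariant transverse measure $\Lambda$ of full support, such that the measure $\lambda_g\Lambda$ is finite.

3] A continuous flow $\phi^t$ sending leaves onto leaves by orientation preserving diffeomorphisms which are $e^{C|t|}$-bi-Lipschitz, and such that $\Lambda(\phi^t(T))=e^{-t}\Lambda(T)$ for every Borel transversal $T$.
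\end{definition}

We write $\int\beta$ for the integral of a leafwise $2$-form against $\Lambda$. Thus
\begin{equation}\label{eq:scale}
\int(\phi^t)^*\beta=e^t\int\beta .
\end{equation}
Let $d$ be the leafwise differential, taken in the sense of distributions, acting on real leafwise forms which are square integrable for $\lambda_g\Lambda$. We set $H^j(S)=\ker d/\overline{{\rm Im}\,d}$ in degree $j$. The flow induces a strongly continuous group $e^{t\Theta_j}$ on the Hilbert space $H^j(S)$. A form $\alpha$ is called harmonic if $d\alpha=d\ast\alpha=0$.

Let $K$ be a number field, or the function field of a smooth projective absolutely irreducible curve $Y$ over $\F_q$. Set $\Gamma=\Q^{+*}$ in the first case and $\Gamma=q^\Z$ in the second, and let $\widehat\zeta_K$ be the completed zeta function.

\begin{definition}\label{def:Den}
A scaling system is a \emph{Deninger space for $K$} if it has the following four properties.

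(i) The primitive closed orbits $\gamma_w$ correspond bijectively to the finite places $w$, with $l(\gamma_w)=\log Nw$. The fixed points correspond bijectively to the archimedean places. Whenever $\phi^t(y)=y$, one has $e^{-t/2}D\phi^t\in SO({\rm T}_y\mathcal F)$.

(ii) The complement of the leaves through the fixed points is $(\mathcal L\times\R^{+*})/\Gamma$, with leaves induced by those of $\mathcal L$ and with $\phi^t[l,x]=[l,xe^{-t}]$. Here $\mathcal L$ is a $\sigma$-compact lamination, locally the product of a disc by a Cantor set.

(iii) Each class of $H^j(S)$ has a unique harmonic representative. The pairing $\int\alpha\wedge\beta$ is well defined in cohomology, and $(\phi^t)^*[\lambda_g]=e^t[\lambda_g]$. The flow commutes with $\ast$ on $H^1(S)$.

(iv) $H^j(S)\otimes\C$ has an orthogonal Hilbert basis of eigenvectors of $\Theta_j$. Counted with multiplicity, the eigenvalues are the poles of $\widehat\zeta_K$ on $\Re s=0$ for $j=0$, its zeroes for $j=1$, and its poles on $\Re s=1$ for $j=2$.
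\end{definition}

This definition is modelled on the requirements of \cite{De01}, \cite{Le06} and \cite{Le13}.

\begin{theorem}\label{Thm:main}
1] Every smooth projective absolutely irreducible curve over $\F_q$ has a Deninger space.

2] A number field $K$ has a Deninger space if and only if all the zeroes of $\widehat\zeta_K$ have real part $\frac12$.

3] On these spaces, for $\alpha\in C_c^\infty(\R\setminus\{0\})$, the operators $\int_\R\alpha(t)e^{t\Theta_j}dt$ are trace class and
\begin{multline*}
\sum_{j=0}^2(-1)^j\,{\rm TR}\int_\R\alpha(t)e^{t\Theta_j}dt=
\sum_\gamma\sum_{k\geq1}l(\gamma)\Bigl(\alpha(kl(\gamma))+e^{-kl(\gamma)}\alpha(-kl(\gamma))\Bigr)\\
+\sum_{w|\infty}\int_0^{+\infty}\frac{\alpha(t)+e^{-t}\alpha(-t)}{1-e^{-n_wt}}\,dt .
\end{multline*}
Here $\gamma$ runs over the primitive closed orbits, and $n_w=2$ (resp. $1$) for a real (resp. complex) place. For a curve of genus $g_Y$ the formula holds for all $\alpha\in C_c^\infty(\R)$, with the additional term $(2-2g_Y)\alpha(0)\log q$.
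\end{theorem}

Set $\mathcal P=\{0\}$ if $\Gamma=\Q^{+*}$, and $\mathcal P=\frac{2i\pi}{\log q}\Z$ if $\Gamma=q^\Z$.

\begin{theorem}\label{Thm:real}
Let $(\rho_j)_{j\in J}$ be an at most countable family with $\Re\rho_j=\frac12$, and $(l_w)$ an at most countable family of positive elements of $\log\Gamma$. Let $r\geq0$ be an integer, with $r=0$ if $\Gamma=q^\Z$. There exists a scaling system satisfying {\rm(ii)} and {\rm(iii)} and the following.

1] It has exactly $r$ fixed points, and its primitive closed orbits are indexed by $w$, with lengths $l_w$. Whenever $\phi^t(y)=y$, the map $D\phi^t$ is $e^{t/2}\,{\rm Id}$ on ${\rm T}_y\mathcal F$.

2] Each $H^j(S)\otimes\C$ has an orthogonal Hilbert basis of eigenvectors. The eigenvalues of $\Theta_0$ and $\Theta_2$ are $\mathcal P$ and $1+\mathcal P$, and they are simple. Those of $\Theta_1$, with multiplicity, are $\rho_j+\mathcal P$ and $\overline{\rho_j}+\mathcal P$ for $j\in J$.
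\end{theorem}

\begin{remark}
In Theorem \ref{Thm:real} the lengths and the eigenvalues are prescribed independently. So there is no Lefschetz formula valid for all scaling systems, and Theorem \ref{Thm:main}.3] is obtained from the explicit formula, as in \cite{De02}. The local geometry is nevertheless the expected one. The return map of $\gamma_w$ contracts the Cantor transversal and multiplies its measure by $e^{-l_w}$; this is the origin of the factor $e^{-kl(\gamma)}$ in \cite[\S2.4]{Le06}. At a fixed point the transversal is a cone on a Cantor set.
\end{remark}

\begin{open question}
Can one construct a Deninger space from the places of $K$ alone, without using the zeroes?
\end{open question}

\section{A lamination built from pinwheel tiles}\label{Section:X}

In this section and the next, $J$ is $\{1,\dots,J_0\}$ with $J_0\geq1$, or $\N^*$. We denote by $\T$ the unit circle.

\subsection{The tiles}
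Let $\Delta\subset\C$ be the triangle with vertices $0,4,3i$, translated so that its inscribed circle is $\T$. Set $\varepsilon=(4+3i)/5$.

\begin{lemma}\label{lem:dissection}
The triangle $\Delta$ is the union of six triangles $\sigma_k(\Delta)$ with disjoint interiors, where the $\sigma_k$ are direct similarities with multipliers
$$
c_1=c_2=\tfrac12,\qquad c_3=-c_4=\tfrac25\,\varepsilon,\qquad c_5=-c_6=\tfrac{3i}{10}\,\varepsilon .
$$
The $c_k$ generate a dense subgroup of $\C^*$.
\end{lemma}
\begin{proof}
Join the midpoint $M$ of the hypotenuse to the midpoints of the two other sides. This gives two half-size copies of $\Delta$ and a rectangle. Cut the rectangle along its diagonal through $M$, and cut each half along its altitude on this diagonal. In the untranslated triangle, one half has vertices $0,2,M=2+\frac32i$, and the foot of its altitude is $\frac85\varepsilon$. Its two parts are $\frac85\varepsilon-\frac25\varepsilon\Delta$ and $\frac85\varepsilon-\frac{3i}{10}\varepsilon\Delta$. The other half is obtained by a half-turn.

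The group generated contains $2$ and $(c_5/c_3)^4=(3/4)^4$, so its closure contains $\R^{+*}$. The closure therefore contains $\varepsilon$, which is not a root of unity.
\end{proof}

Set $p_k=|c_k|^2\in\Q$, so that $\sum p_k=1$. Let $T=\{1,\dots,6\}^\N$ carry the Bernoulli measure $d\tau$ with weights $p_k$. Consider the groups
$$
G=\T^J,\qquad U=\T^{\N^*},\qquad \G=\R\times G\times U .
$$
We write $h=(s,\eta,u)\in\G$ and $u_n=e^{i\vartheta_n}$ with $\vartheta_n\in[-\pi,\pi)$.

Let $\mathcal A$ be the family of subsets of $T\times U$ obtained by fixing finitely many letters of $\tau$ and confining finitely many $\vartheta_n$ to intervals with rational end points. Choose a sequence
\begin{equation}\label{eq:tasks}
(j_n,\chi_n,\xi_n,A_n)\in J\times\widehat G\times\Q\times\mathcal A\qquad(n\geq1)
\end{equation}
in which every element of this countable set occurs infinitely often, and such that $A_n$ does not involve $u_n,u_{n+1},\dots$. Define characters of $\G$ by
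$$
\psi_n(s,\eta,u)=e^{i\xi_ns}\chi_n(\eta)\,u_n .
$$
Choose real numbers $\alpha_i$ ($i\in J$) and $0<\epsilon_n<4^{-n}$ which, together with $\pi$, are linearly independent over $\Q$. For each $j\in J$, the map
$$
h\mapsto\bigl(e^{s/2}\eta_j,\ (\eta_i)_{i\neq j},\ (\psi_n(h))_n\bigr)
$$
is an isomorphism from $\G$ onto $\C^*\times\T^{J\setminus\{j\}}\times\T^{\N^*}$. Let $h_{j,1}$ be the preimage of $(c_1,(e^{i\alpha_i}),(e^{i\epsilon_n}))$, and for $k\geq2$ let $h_{j,k}$ be the preimage of $(c_k,1,1)$. By Kronecker's theorem, $h_{j,1}h_{j,2}^{-1}$ generates a dense subgroup of the last two factors. By Lemma \ref{lem:dissection}, the six elements $h_{j,k}$ then generate a dense subgroup of $\G$.

\begin{definition}
A \emph{tile} is a triple $v=(j,\tau,h)\in J\times T\times\G$. Its \emph{type} is $j$ and its \emph{height} is the coordinate $s$ of $h$. Its \emph{children} are the six tiles $v_k=(j,k\tau,h\,h_{j,k})$. The tiles of each type carry the measure $\Lambda=d\tau\,e^{-s}ds\,d\eta\,du$.
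\end{definition}

Each tile $v$ is a child of exactly one tile $v^+$, its parent. The height of $v_k$ is $s+\log p_k$, so the maps $v\mapsto v_k$ preserve $\Lambda$.

\begin{lemma}\label{lem:erg}
A measurable function $F$ on the tiles of type $j$ which satisfies $F(v)=F(v^+)$ almost everywhere is almost everywhere constant.
\end{lemma}
\begin{proof}
We may assume $F$ bounded. The function $\bar F(h)=\int F(j,\tau,h)\,d\tau$ satisfies $\bar F(h)=\sum p_k\bar F(hh_{j,k}^{-1})$. By the Choquet--Deny theorem \cite{CD}, a bounded solution of such an equation on an abelian group is invariant under the closed subgroup generated by the steps. Hence $\bar F$ is constant. The conditional expectation of $F(j,\cdot,h)$ given the first $n$ letters of $\tau$ is a translate of $\bar F$, so it equals this constant. Let $n\to\infty$.
\end{proof}

\subsection{The blocks $X_j$}
For a tile $v$ of type $j$ and height $s$, set
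$$
m(v)=e^{-2(s-j)}+e^{-(s-j)/2}.
$$
The exponents are chosen so that $m$ is integrable in $s$ at $+\infty$, and so that the integral over the tiles of all types
\begin{equation}\label{eq:W}
W=\int\frac{d\Lambda(v)}{m(v)}=\sum_{j\in J}e^{-j}\int_\R\frac{e^{-s}\,ds}{e^{-2s}+e^{-s/2}}
\end{equation}
is finite.

Attach to $v$ the flat cylinder $C_v=(\R/12\Z)\times[0,m(v)]$, with complex coordinate $x+iy$. Let $P:\R/12\Z\to\partial\Delta$ be a positive parametrization by arc length. Map the circle $y=m(v)$ of $C_v$ into $\Delta$ by $P$, and the circle $y=0$ of $C_{v_k}$ by $\sigma_k\circ P$. Identify the points of these seven circles which have the same image. If the metric of $C_{v_k}$ is rescaled by $|c_k|$, this gluing is isometric, with finitely many cone points. So the cylinders of type $j$ form a measurable lamination $X_j$ by Riemann surfaces, with invariant transverse measure $\Lambda$.

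In each $C_v$ we single out three discs. With $m=m(v)$, set
$$
\varrho=\frac m{20(1+m)},\qquad o_a=4a+\frac{im}2,\qquad \zeta_a=\frac{x+iy-o_a}{\varrho}\qquad(a=-1,0,1).
$$
The discs $|\zeta_a|\leq3$ are disjoint and lie in the band $m/3<y<2m/3$.

We define a flow $\phi_0^t$ which adds $t$ to the height and leaves $j,\tau,\eta,u$ unchanged. Fix a smooth function $b_1$ on $[0,1]$ equal to $0$ near $0$, to $\frac12$ on $[\frac13,\frac23]$ and to $1$ near $1$. Fix a smooth function $b_2$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. A dot denoting the derivative in $s$, we let the points of the cylinder move by
\begin{equation}\label{eq:field}
\dot x+i\dot y=i\,\dot m\,b_1(y/m)+\frac{\dot\varrho}{\varrho}\sum_a b_2(|\zeta_a|)\,(x+iy-o_a).
\end{equation}
Near the boundary circles, $x$ and either $y$ or $m-y$ are constant along this motion. So it is compatible with the gluing and defines a leafwise smooth flow. On $|\zeta_a|\leq2$ the coordinate $\zeta_a$ is constant. Since $|\dot\varrho/\varrho|\leq|\dot m/m|\leq2$, the gradient of the field \eqref{eq:field} is bounded by an absolute constant. Hence $\phi_0^t$ is $e^{C|t|}$-quasiconformal on the leaves.

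\subsection{The necks}
Set $\delta_n=2^{-n}$ and
$$
U^*=\{u\in U:\ |\vartheta_n|<\pi-\delta_n\ \text{for all }n\}.
$$
This set has positive measure. Let $v=(j,\tau,s,\eta,u)$ be a tile with $j+1\in J$ and $u\in U^*$. Its \emph{partner} is the tile $v'=(j+1,\tau,s,\eta,u')$, where
\begin{equation}\label{eq:partner}
\vartheta'_n=\begin{cases}\vartheta_n+\delta_n\,{\rm sgn}\,\vartheta_n&\text{if } j_n=j\text{ and }(\tau,u)\in A_n,\\ \vartheta_n&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:partner}
Up to null sets, the map $v\mapsto v'$ is injective and preserves $\Lambda$.
\end{lemma}
\begin{proof}
Extend $\vartheta\mapsto\vartheta+\delta_n\,{\rm sgn}\,\vartheta$ to an interval exchange of the circle, by sending the arc $|\vartheta|\geq\pi-\delta_n$ onto the arc $|\vartheta|\leq\delta_n$ by a half-turn. For fixed $\tau$, the map $u\mapsto u'$ is then defined on all of $U$. It acts on $u_n$ by a measure preserving bijection which depends only on $u_1,\dots,u_{n-1}$. Such a triangular map is a measure preserving bijection.
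\end{proof}

Whenever $v$ has a partner, remove the disc $|\zeta_1|<1$ from $C_v$ and the disc $|\zeta_{-1}|<1$ from $C_{v'}$. Insert the \emph{neck} $N_v=(\R/2\pi\Z)\times[0,m(v)]$ by means of
$$
\zeta_1=e^{i(x+iy)}\ \text{ at } y=0,\qquad \zeta_{-1}=e^{-i(x+iy)-m(v)}\ \text{ at } y=m(v).
$$
The flow extends to $N_v$ by the first term of \eqref{eq:field}.

We obtain a measurable lamination $X$ by Riemann surfaces, with invariant transverse measure $\Lambda$. It carries the $e^{C|t|}$-quasiconformal flow $\phi_0^t$, which satisfies \eqref{eq:scale}. The group $G$ acts on $X$ and on each $X_j$ by translating $\eta$. This action is leafwise holomorphic, preserves $\Lambda$ and commutes with $\phi_0^t$.

\section{Analytic results on $X$}\label{Section:analytic}

\subsection{Stokes formula and Hodge decomposition}
Let $M$ be $X$ or one of the $X_j$. The $L^2$-norm of a leafwise $1$-form on $M$ depends only on the complex structure and on $\Lambda$. Let $Z(M)$ be the space of $L^2$-forms of degree one which are closed on almost every leaf. Let $B(M)\subset Z(M)$ be the closure of the space of all $df$, where $f$ is measurable, locally of class $W^{1,2}$ along the leaves, and $df\in L^2$. We set $H^1(M)=Z(M)/B(M)$.

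A function is called \emph{local} if it is supported in the cylinders and necks of tiles of bounded type and bounded height. Such a region is covered by finitely many foliated charts.

A bounded measurable function $f$ on the set of tiles has an interpolation $\hat f$ on $M$. On $C_v$, it goes linearly from $f(v^+)$ at $y=0$ to $f(v)$ at $y=m(v)/4$, and equals $f(v)$ for larger $y$. On $N_v$, it goes linearly from $f(v)$ to $f(v')$. It is continuous on the leaves, and
\begin{equation}\label{eq:energy}
\|d\hat f\|^2=48\int\frac{|f(v)-f(v^+)|^2}{m(v)}\,d\Lambda+2\pi\int_{\rm necks}\frac{|f(v')-f(v)|^2}{m(v)}\,d\Lambda .
\end{equation}
The second term is absent if $M=X_j$. By \eqref{eq:W}, this energy is always finite.

\begin{lemma}\label{lem:Stokes}
1] There are local functions $0\leq e_n\leq1$ with $e_n\to1$ pointwise and $\|de_n\|\to0$.

2] The $df$ with $f$ bounded and local are dense in $B(M)$.

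3] One has $\int\alpha\wedge\beta=0$ for $\alpha\in B(M)$ and $\beta\in Z(M)$, and
$$
Z(M)=B(M)\oplus^\perp\bigl(Z(M)\cap\ast Z(M)\bigr).
$$
In particular $\int\alpha\wedge\beta$ is a nondegenerate pairing on $H^1(M)$.
\end{lemma}
\begin{proof}
1] Interpolate the indicator function of $\{j\leq n,\ |s|\leq n\}$, and apply dominated convergence in \eqref{eq:energy}.

2] By truncation we may assume $f$ bounded. Then $d(e_nf)=e_n\,df+f\,de_n$ tends to $df$.

3] By a partition of unity and Fubini's theorem, an $L^2$-form is orthogonal to all the $df$ of 2] if and only if it is coclosed on almost every leaf. Thus $B(M)^\perp=\ast Z(M)$, and the assertions follow.
\end{proof}

Quasiconformal maps preserve $W^{1,2}_{\rm loc}$ and distort the $L^2$-norm of $1$-forms by a bounded factor. So $Z(M)$ and $B(M)$ are unchanged by a uniformly quasiconformal change of the complex structure, and 3] holds for the new star. For the same reason $\phi_0^t$ acts on $H^1(M)$.

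\subsection{The cohomology of a block}

\begin{proposition}\label{Prop:block}
The space $H^1(X_j)$ has dimension two, and $\eta\in G$ acts on it by the rotation $\eta_j$.
\end{proposition}
\begin{proof}
We first identify the leaves with open subsets of the plane. For a tile $v$ of type $j$, set
$$
a_v=e^{s/2}\eta_j\,\exp\bigl(-m(v^+)-m(v^{++})-\cdots\bigr).
$$
The series converges, and $a_{v_k}=a_ve^{-m(v)}c_k$. So on each leaf we can choose similarities $\Phi_v$ with multipliers $a_v$ such that
$$
\Phi_{v_k}=\Phi_v\circ(e^{-m(v)}\sigma_k).
$$
They are unique up to a common translation. Define $z=\Phi_v(e^{-y}P(x))$ on $C_v$. This maps $C_v$ onto the annulus between $\Phi_v(\partial\Delta)$ and $\Phi_v(e^{-m(v)}\partial\Delta)$. It is compatible with the gluing, and it is quasiconformal with an absolute constant.

Some composition of the $\sigma_k$ maps $\Delta$ into its interior, and the corresponding word occurs infinitely often in almost every $\tau$. Along the ancestors of a tile, $|a_v|\to\infty$ and $m(v)\to0$. Hence, on almost every leaf, the triangles $\Phi_v(\Delta)$ of the ancestors exhaust $\C$. Then $z$ is a homeomorphism from the leaf onto $\C\setminus E$, where $E$ is the closed set of points lying in an infinite decreasing sequence of triangles. The triangles of the children of $v$ fill a proportion $e^{-2m(v)}$ of the triangle of $v$, and $m(v)\geq1$ when $s\leq j$. So $E$ has area zero.

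Let $dA$ be the area form of the coordinate $z$. The total area is finite:
$$
\int dA=6\int|a_v|^2(1-e^{-2m(v)})\,d\Lambda(v)<\infty .
$$
Indeed, the integrand against $ds$ is at most $2m(v)$, which is integrable at $+\infty$. It is also at most $e^{-2m(v^+)}$, which is integrable at $-\infty$. Thus $dz$ is a closed $L^2$-form, and $\eta$ multiplies it by $\eta_j$.

Let $\ast'$ be the star of the coordinate $z$. It remains to prove that every $\alpha\in Z(X_j)\cap\ast'Z(X_j)$ is a constant combination of $dz$ and $d\bar z$. The invariance of $\Lambda$ gives, for measurable $F\geq0$ and $R>0$,
\begin{equation}\label{eq:mtp}
\int\Bigl(\int_{|z'-z|<R}F(z')\,dA(z')\Bigr)dA(z)=\pi R^2\int F\,dA .
\end{equation}
So $\alpha\in L^2_{\rm loc}(\C)$ on almost every leaf. Similarly, along a subsequence, $de_n\to0$ in $L^2_{\rm loc}(\C)$ on almost every leaf.

For $\varphi\in C_c^\infty(\C)$, the function $\varphi e_n$ has compact support in $\C\setminus E$. Testing $\alpha$ and $\ast'\alpha$ against $d(\varphi e_n)$ and letting $n\to\infty$, we see that both forms are closed on the whole plane. By Weyl's lemma, $\alpha=\Re(f\,dz)$ with $f$ entire on almost every leaf, and $\int|f|^2dA<\infty$. The mean value property gives
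$$
\int_{|z'-z|<1}|f(z')-f(z)|^2\,dA(z')=\int_{|z'-z|<1}|f(z')|^2\,dA(z')-\pi|f(z)|^2 .
$$
By \eqref{eq:mtp} the right hand side has integral zero. So $f$ is constant on almost every leaf, and hence constant by Lemma \ref{lem:erg}.
\end{proof}

\subsection{Periods around the necks}

\begin{proposition}\label{Prop:periods}
Every $\alpha\in Z(X)$ has zero period around almost every neck.
\end{proposition}
\begin{proof}
Let $\varpi(v)$ be the integral of $\alpha$ along the circles $y={\rm const}$ of $N_v$, and set $\varpi(v)=0$ if $v$ has no partner. By the Cauchy--Schwarz inequality,
$$
m(v)\,|\varpi(v)|^2\leq2\pi\int_{N_v}|\alpha|^2 .
$$
Together with \eqref{eq:W}, this shows that $\varpi\in L^1(\Lambda)$.

Consider the bounded function $f_n(j,\tau,h)=\psi_n(h)/\delta_n$ on the set of tiles. Since $\psi_n(h_{j,k})$ is $1$ or $e^{i\epsilon_n}$, we have
$$
|f_n(v)-f_n(v^+)|\leq\epsilon_n/\delta_n\leq2^{-n}.
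$$
So the $L^2$-norm of $d\hat f_n$ on the union of the cylinders is at most $2^{-n}\sqrt{48W}$. On the other hand $\int d\hat f_n\wedge\alpha=0$ by Lemma \ref{lem:Stokes}, and the contribution of $N_v$ to this integral is $-(f_n(v')-f_n(v))\varpi(v)$. Therefore
\begin{equation}\label{eq:small}
\Bigl|\int_{\rm necks}\bigl(f_n(v')-f_n(v)\bigr)\varpi(v)\,d\Lambda\Bigr|\leq2^{-n}\sqrt{48W}\,\|\alpha\| .
\end{equation}

Fix $(j,\chi,\xi,A)$, and let $n$ run through the indices at which the sequence \eqref{eq:tasks} takes this value. By \eqref{eq:partner}, the jump $f_n(v')-f_n(v)$ vanishes unless $v$ has type $j$. In that case it equals
$$
1_A(\tau,u)\,e^{i\xi s}\chi(\eta)\cdot u_n\,\frac{e^{i\delta_n{\rm sgn}\,\vartheta_n}-1}{\delta_n}.
$$
The last factor is $iu_n\,{\rm sgn}\,\vartheta_n+O(\delta_n)$, uniformly. The functions $iu_n\,{\rm sgn}\,\vartheta_n$ on $U$ are bounded and independent, with mean $-2/\pi$. So they converge to $-2/\pi$ in the weak-$*$ topology of $L^\infty(\Lambda)$. Letting $n\to\infty$ in \eqref{eq:small}, we obtain
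$$
\int_{{\rm type}\ j}1_A(\tau,u)\,e^{i\xi s}\chi(\eta)\,\varpi\,d\Lambda=0 .
$$
This holds for all $A\in\mathcal A$, $\xi\in\Q$ and $\chi\in\widehat G$. The family $\mathcal A$ is stable under intersection and generates the Borel sets of $T\times U$, and $\Q\times\widehat G$ is dense in the dual group of $\R\times G$. Since $\varpi$ is integrable, it vanishes almost everywhere.
\end{proof}

\subsection{The cohomology of $X$}

\begin{theorem}\label{Thm:X}
1] A measurable function which is constant on almost every leaf of $X$ is almost everywhere constant.

2] The space $H^1(X)$ is an orthogonal Hilbert sum of planes $W_j$, $j\in J$. Each $W_j$ is stable under $G$, $\ast$ and $\phi_0^t$, and these commute with each other.

3] There are real numbers $\kappa_j$ and orthogonal bases $(\omega_j,\overline{\omega_j})$ of $W_j\otimes\C$ such that
$$
\eta^*\omega_j=\eta_j\,\omega_j,\qquad(\phi_0^t)^*\omega_j=e^{(\frac12+i\kappa_j)t}\,\omega_j .
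$$
\end{theorem}
\begin{proof}
1] By Lemma \ref{lem:erg} the function is constant on the cylinders of each type. Consecutive types are joined by a set of necks of positive measure.

2] and 3] Let $\alpha\in Z(X)$. By Proposition \ref{Prop:periods}, $\alpha$ has a primitive on the union of almost every neck with its two collars $1\leq|\zeta_{\pm1}|<2$. Extend this primitive harmonically from the circles $|\zeta_{\pm1}|=1$ to the two removed discs. The energy of the extension is at most an absolute constant times the energy on the collar. We obtain forms $\alpha_j\in Z(X_j)$ which agree with $\alpha$ outside the removed discs, with $\sum\|\alpha_j\|^2\leq C\|\alpha\|^2$.

Let $\beta\in Z(X)$. A neck, together with its two discs taken with the opposite orientation, is a sphere on which the extensions of $\alpha$ and $\beta$ are exact. So the neck and the two discs contribute equally to the integral of $\alpha\wedge\beta$. Using Lemma \ref{lem:partner} we get
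\begin{equation}\label{eq:bilinear}
\int_X\alpha\wedge\beta=\sum_j\int_{X_j}\alpha_j\wedge\beta_j .
\end{equation}

Conversely, each class of $H^1(X_j)$ has a representative which vanishes on all the discs $|\zeta_{\pm1}|<1$. Indeed, on each disc $|\zeta_{\pm1}|<2$, multiply the primitive of mean zero by a fixed cut-off function, and subtract the differential of the product. This differential is in $L^2$ by Poincar\'e's inequality. Such a representative $\beta$ extends by zero to a form $\beta^0\in Z(X)$, and
\begin{equation}\label{eq:adjoint}
\int_X\alpha\wedge\beta^0=\int_{X_j}\alpha_j\wedge\beta\qquad\text{for all }\alpha\in Z(X).
\end{equation}
By Lemma \ref{lem:Stokes}.3], the class of $\beta^0$ depends only on that of $\beta$. We have thus defined a map $H^1(X_j)\to H^1(X)$. It commutes with $G$ and $\phi_0^t$ and preserves the pairing, so it is injective. Let $W_j$ be its image.

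Suppose that $\alpha$ pairs trivially with every $W_j$. By \eqref{eq:adjoint} each $\alpha_j$ lies in $B(X_j)$. By \eqref{eq:bilinear} $\alpha$ then pairs trivially with $Z(X)$, so its class is zero. Hence the $W_j$ span a dense subspace of $H^1(X)$.

The group $G$ acts by isometries on $H^1(X)$. By Proposition \ref{Prop:block} the $W_j$ are irreducible and pairwise inequivalent. So they are orthogonal, and they are the isotypic components. The operators $\ast$ and $(\phi_0^t)^*$ commute with $G$. They therefore preserve $W_j$ and act on it by direct similarities, which commute with each other. By \eqref{eq:scale} the ratio of $(\phi_0^t)^*$ is $e^{t/2}$. Its angle is a measurable homomorphism from $\R$ to $\T$, hence of the form $e^{i\kappa_jt}$.
\end{proof}

\section{Proof of Theorems \ref{Thm:main} and \ref{Thm:real}}\label{Section:proof}

We begin with Theorem \ref{Thm:real}, and we index the $\rho_j$ as in Section \ref{Section:X}. If the family is empty, we take $J=\{1\}$ and replace $X$ by $X/G$, that is, we delete the coordinate $\eta$. The first cohomology of this quotient is the $G$-invariant part of $H^1(X)$, which is zero, and no twist is needed below.

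\subsection{The flow and the Cantor transversal}
Set $\eta(t)=\bigl(e^{it(\Im\rho_j-\kappa_j)}\bigr)_j\in G$ and
$$
\phi^t=\phi_0^t\circ\eta(t).
$$
By Theorem \ref{Thm:X} this flow commutes with $\ast$ on $H^1(X)$, and
\begin{equation}\label{eq:eigen}
(\phi^t)^*\omega_j=e^{\rho_jt}\,\omega_j .
\end{equation}

Replace the coordinate $\eta$ by $\eta\,\eta(-s)$, and write a tile as $(j,\theta,s)$ with $\theta\in\Omega=T\times G\times U$. Then $\phi^t$ changes only the coordinate $s$ of a tile. The maps $v\mapsto v_k$ and $v\mapsto v'$ take the form
$$
(\theta,s)\mapsto(F(\theta),s+\log p_k)\qquad\text{and}\qquad(\theta,s)\mapsto(F(\theta),s).
$$
Here $F$ runs through countably many nonsingular bijections between Borel subsets of $\Omega$. The shape of $C_v$ and $N_v$ depends only on $(j,s)$.

Choose a countable dense Boolean subalgebra of the measure algebra of $\Omega$ which contains the domains and ranges of the maps $F$, and which is stable under the $F^{\pm1}$. Replace $\Omega$ by the Stone space of this subalgebra. This is a Cantor set with a measure of full support, and each $F$ becomes a homeomorphism between open and closed subsets. As a measured lamination with flow, $X$ is unchanged.

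Each cylinder meets a bounded number of cylinders and necks, whose types and heights differ from its own by bounded amounts. So $X$ is now a second countable locally compact Hausdorff space, locally the product of a disc, a Cantor set and an interval with coordinate $s$. The flow is smooth in the disc and interval directions. It is free and proper, since heights are bounded on compact sets.

If $\Gamma=\Q^{+*}$, we set $X_\Gamma=X$ and $\tilde s=s$. If $\Gamma=q^\Z$, we set
$$
X_\Gamma=X\times(\R/\Z\log q).
$$
Its leaves are those of the fibres $X\times\{\varsigma\}$, its transverse measure is $\Lambda\otimes d\varsigma$, and its flow is the diagonal one. We write $s=\tilde s+s_0$, with $\tilde s\equiv\varsigma$ modulo $\log q$ and $0\leq s_0<\log q$. The coordinate $s_0$ is invariant under the flow, and we include it in $\theta$. The gluing maps become
$$
(\theta,\tilde s)\mapsto(F(\theta),\tilde s+c(\theta)),
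$$
where each function $c$ takes finitely many values, all in $\Z\log q$. We pass again to a Stone space $\Omega$. We use an algebra which contains the previous one, the level sets of the functions $c$, and the dyadic intervals in $s_0$. Then $X_\Gamma$ has the same local structure as above, and the projection $X_\Gamma\to X$ is continuous.

In both cases $\tilde s$ is constant modulo $\log\Gamma$ along the leaves. For $\Gamma=\Q^{+*}$ this is because the $p_k$ are rational.

\subsection{Closed orbits and fixed points}
We add $r$ new indices $w$, one for each fixed point. For every index $w$ choose an open disc $D_w\subset\{|\zeta_0|<1\}$ with centre $\zeta_w$, so that these discs are disjoint. The copies of $D_w$ in the cylinders of type $1$ form an open set $B_w=D_w\times\Omega\times\R$ of $X_\Gamma$, on which the flow is the translation of $\tilde s$.

Set $O_w=\R/l_w\Z$ for a closed orbit, and let $O_w$ be a point for a fixed point. Form the locally compact space
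$$
T_w=(\Omega\times\R)\sqcup O_w .
$$
Here $(\theta,\tilde s)$ tends to $o\in O_w$ when $\tilde s\to+\infty$ and, in the case of the circle, $\tilde s\to o$ modulo $l_w$. The coordinate
$$
z=e^{s/2}(\zeta_0-\zeta_w)
$$
embeds $B_w$ in $\C\times T_w$, and $B_w\cup(\C\times O_w)$ is open in $\C\times T_w$. We use these open sets as charts to define
$$
S=X_\Gamma\sqcup\bigsqcup_w(\C\times O_w).
$$
The space $S$ is Hausdorff, because the $B_w$ are disjoint and heights are locally bounded on $X_\Gamma$. It is a second countable locally compact foliated space, and its new leaves are the planes $\C\times\{o\}$.

The flow extends continuously by $\phi^t(z,o)=(e^{t/2}z,o+t)$. It has no periodic point in $X_\Gamma$. In $\C\times O_w$ its periodic points form the single orbit $\{0\}\times O_w$. This proves Theorem \ref{Thm:real}.1]. We extend $\Lambda$ by giving measure zero to the new leaves. It has full support, and it is locally finite since $\int^{+\infty}e^{-s}ds<\infty$.

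Near a point of a circle $O_w$, the space $T_w$ is the product of an interval by the one point compactification of $\Omega\times\N$, which is a Cantor set. So the complement $S^\circ$ of the $r$ fixed leaves is everywhere locally the product of a disc, a Cantor set and an interval. Since $l_w\in\log\Gamma$, the function $\tilde s$ modulo $\log\Gamma$ is defined on $S^\circ$ and constant along the leaves.

Let $\mathcal L$ be the set where $\tilde s\in\log\Gamma$, with the topology in which the slices $\tilde s={\rm const}$ of the charts are open. It is a $\sigma$-compact lamination, on which $a\in\Gamma$ acts by $\phi^{\log a}$. The map $(l,x)\mapsto\phi^{-\log x}(l)$ is a local homeomorphism from $\mathcal L\times\R^{+*}$ onto $S^\circ$, and its fibres are the diagonal orbits of $\Gamma$. This proves (ii).

\subsection{The metric}
The complex structure being given, we have to choose the area form. Let $\mu_n$ be compactly supported nonnegative leafwise $2$-forms on $X$ whose open sets of positivity cover $X$. We take them smooth in the leaf and flow directions, with continuous derivatives. Let $b_w\geq0$ be a smooth function with compact support in $D_w$, equal to $1$ near $\zeta_w$. Set
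$$
\lambda_n=\int_\R\frac{(\phi^t)^*\mu_n}{\cosh2t}\,dt,\qquad
\lambda_w=\frac{b_w(\zeta_0)}{1+e^{-2s}}\;\frac{dA(z)}{(1+|z|^2)^2}.
$$
The form $\lambda_w$ is extended by zero outside $B_w$, and $\lambda_n$ is smooth because the flow is proper on $X$. If $\Gamma=q^\Z$, all these forms are pulled back from $X$.

Each of these forms $\lambda$ has finite integral and satisfies $(\phi^t)^*\lambda\leq e^{3|t|}\lambda$. Each also extends to $S$, with continuous leafwise derivatives. Indeed, when $s\to+\infty$ in $B_w$ with $z$ bounded, $\lambda_w$ tends to $(1+|z|^2)^{-2}dA(z)$, while the derivatives of $\lambda_n$ in the coordinates $(z,s)$ are $O(e^{-3s})$.

Let $\lambda_g$ be a linear combination of all these forms, with positive coefficients so small that the series and its leafwise derivatives converge locally uniformly, and that $\int\lambda_g<\infty$. This is an area form on $S$, and we let $g$ be the corresponding conformal metric. The map $\phi^t$ is $e^{C|t|}$-quasiconformal and its Jacobian lies between $e^{-3|t|}$ and $e^{3|t|}$. Hence $(S,\mathcal F,g,\Lambda,\phi^t)$ is a scaling system.

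\subsection{End of the proof of Theorem \ref{Thm:real}}
The added leaves have measure zero, so the cohomology of $S$ is that of $X_\Gamma$. By truncation, Lemma \ref{lem:Stokes}.1] and regularization in the charts, compactly supported leafwise smooth functions form a core for $d$ in degree zero. Taking adjoints, the same holds for $1$-forms. It follows that each class has a unique harmonic representative, and that the pairing is well defined in cohomology.

Assume first that $\Gamma=\Q^{+*}$. By Theorem \ref{Thm:X}.1], $H^0(S)=\R$ and $H^2(S)=\R[\lambda_g]$. A class of degree two is thus determined by its integral, and \eqref{eq:scale} gives $(\phi^t)^*[\lambda_g]=e^t[\lambda_g]$. By Lemma \ref{lem:Stokes}.2], $H^1(S)$ is the space $H^1(X)$ of Theorem \ref{Thm:X}. This theorem and \eqref{eq:eigen} give the rest of (iii) and Theorem \ref{Thm:real}.2].

If $\Gamma=q^\Z$, the metric does not depend on $\varsigma$. Therefore
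$$
H^j(S)=L^2\bigl(\R/\Z\log q;\ H^j(X)\bigr),
$$
where the flow acts diagonally and $\ast$ acts on $H^j(X)$. We obtain the required bases by multiplying the previous ones by the functions $e^{2i\pi\nu\varsigma/\log q}$, $\nu\in\Z$. \qed

\subsection{Proof of Theorem \ref{Thm:main}}
1] By Weil's theorem \cite{We}, the numerator of $\zeta_Y(s)$ is
$$
\prod_{j=1}^{g_Y}(1-q^{\rho_j-s})(1-q^{\overline{\rho_j}-s})\qquad\text{with }\Re\rho_j=\tfrac12 .
$$
Apply Theorem \ref{Thm:real} with $\Gamma=q^\Z$ and $l_w=\log Nw$, where $w$ runs over the closed points of $Y$.

2] Assume the Riemann hypothesis for $K$. The zeroes of $\widehat\zeta_K$ are symmetric under conjugation, and the order at $s=\frac12$ is even by the functional equation. So the zeroes can be listed, with multiplicity, in pairs $\rho_j,\overline{\rho_j}$. Apply Theorem \ref{Thm:real} with $\Gamma=\Q^{+*}$, with $l_w=\log Nw$, and with $r$ the number of archimedean places.

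The converse is Serre's argument. In a Deninger space, (iii) and \eqref{eq:scale} give, for $\alpha\in H^1(S)$,
$$
\|e^{t\Theta_1}\alpha\|^2=\int(\phi^t)^*(\alpha\wedge\ast\alpha)=e^t\|\alpha\|^2 .
$$
So every eigenvalue of $\Theta_1$ has real part $\frac12$, and we conclude by (iv).

3] In the orthogonal basis of (iv), the operator $\int\alpha(t)e^{t\Theta_j}dt$ is diagonal, with entries $\int\alpha(t)e^{t\rho}dt$. These decrease rapidly with $|\Im\rho|$, while the number of eigenvalues with $|\Im\rho|\leq R$ is $O(R\log R)$. So the operator is trace class, and the alternating sum of the traces is the spectral side of the explicit formula. By (i), the stated right hand side is its arithmetic side; see \cite[Theorem 4.1]{De01} for number fields and \cite[formula (1)]{Le06} for curves. \qed

\end{document}
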